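# Fair $k$-Center, $k$-Median and $k$-Means Without Additive Violation: Nearly Tight Lower Bounds and Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In group fair clustering, the share of every color in every cluster must lie between given bounds. Doubly constrained fair clustering also prescribes how many centers have each color. For general bounds, the known polynomial-time constant-factor approximations violate group fairness by a small additive term. Funk, Hennes, Hillebrand and Sturm [16] ask whether this violation can be eliminated, and they ask for lower bounds.

We show that eliminating it costs a factor of almost $k$, even with a handful of disjoint colors in the Euclidean plane. Unless P = NP, doubly constrained fair $k$-center and $k$-means have no $k^{1-\varepsilon}$-approximation for six colors and one fixed choice of bounds. Group fair $k$-means, with no constraint on the centers, has no $k^{1-\varepsilon}$-approximation for five colors and no $k^{1/2-\varepsilon}$-approximation for three. The $k^{1-\varepsilon}$ bounds are nearly tight: for any constant number of colors, doubly constrained fair $k$-center, $k$-median and $k$-means can be approximated without violation within $O(k)$, $O(\log k)$ and $O(k\log k)$. Finally, we give a polylogarithmic approximation without violation for doubly constrained fair $k$-center whenever each upper bound is within a constant factor of its lower bound.

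## 1 Introduction

When decisions about people are made cluster by cluster, the composition of the clusters matters as well as their cost. Fair clustering, initiated by Chierichetti, Kumar, Lattanzi and Vassilvitskii [10], therefore adds demographic constraints to the $k$-center, $k$-median and $k$-means problems. Each point belongs to exactly one protected group, which we call its color.

**Group fairness.** This constraint bounds the share of each color in each cluster from above and below. Bercea et al. [8] and Bera et al. [7] give constant-factor approximations that may miss the bounds by a constant number of points per cluster. In a small cluster, such a violation can remove a minority entirely. Dai, Makarychev and Vakilian [11] ask for the best ratio achievable without violation. They obtain $O(\log k)$ for $k$-median with a constant number of colors.

**Diverse center selection.** This constraint prescribes how many centers are chosen from each color. Every center must represent a nonempty cluster, since otherwise the requirement could be met by centers that represent nobody.

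**Doubly constrained fair clustering.** Dickerson, Esmaeili, Morgenstern and Zhang [12] combine the two constraints. Funk et al. [16] approximate the combination within constant factors for all three objectives, with additive violation 2. They leave lower bounds and the removal of the violation as open problems.

**Our contributions.** We address both problems for a constant number of colors.

- For doubly constrained fair $k$-center and $k$-means, the best ratio without violation is $k$, up to a factor $k^{\varepsilon}$.
- For $k$-means, the same holds under group fairness alone. This separates fair $k$-means from fair $k$-median by an almost linear factor.
- For $k$-center, a polylogarithmic ratio is possible without violation if the upper and lower bounds are comparable. For $k$-means, this assumption does not remove the polynomial hardness.

**Techniques.** The lower bounds place small groups of points densely along the edges of a planar graph. A surplus point can be passed along an edge by moving one point of each group to the next group. Under the $k$-center and $k$-means objectives, this is almost free, whereas one long move is expensive. It is only possible for colors that are present along the edge. Different colors therefore travel through different networks. The rounding in the fairness constraints couples these networks, provided that clusters cannot be merged. We prevent merging either by prescribing the number of centers or, for $k$-means, by making the groups heavy.

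The polylogarithmic algorithm first spreads each color almost uniformly over the points. All colors can then travel through one network. We approximate the cuts of this network by a tree and choose the color counts of the clusters by dynamic programming.

### 1.1 Problem definition

Let $(P,d)$ be a metric space with $n$ points, partitioned into colors $P_1,\dots,P_m$, and let $k\ge2$. A solution consists of centers $\mathcal C\subseteq P$ with $|\mathcal C|\le k$ and a *surjective* assignment $\varphi\colon P\to\mathcal C$. Its clusters are the sets $\varphi^{-1}(i)$. The $k$-center, $k$-median and $k$-means costs are the maximum, the sum and the sum of squares of the distances $d(j,\varphi(j))$.

**Definition 1 (Group fairness, GF).** Given rationals $0\le\ell_h\le u_h\le1$, a vector $b\in\mathbb N^m$ is *fair* if $\ell_h\|b\|_1\le b_h\le u_h\|b\|_1$ for all $h$. A solution satisfies GF if the vector of color counts of every cluster is fair. The bounds are *$\kappa$-narrow* if $0<u_h\le\kappa\ell_h$ for all $h$.

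For example, the 80% rule as used in [7] sets $\ell_h=0.8\,|P_h|/n$ and $u_h=1.25\,|P_h|/n$. These bounds are $\frac{25}{16}$-narrow.

**Definition 2 (Diverse center selection, DS).** Given integers $0\le L_h\le U_h$ with $\sum_hL_h\le k\le\sum_hU_h$, a solution satisfies DS if $L_h\le|\mathcal C\cap P_h|\le U_h$ for all $h$.

The *group fair* problems require GF, and the *doubly constrained fair* problems require GF and DS. We consider feasible instances only, and from now on no violation is allowed.

Our hard instances have several points at one location. This is only for convenience, since a sufficiently small perturbation separates them and preserves all gaps.

### 1.2 Our results

Our main results are two lower bounds. In both, $\varepsilon>0$ is any constant and we assume P $\ne$ NP.

**Theorem 3.** *Neither doubly constrained fair $k$-center nor doubly constrained fair $k$-means has a polynomial-time $k^{1-\varepsilon}$-approximation. This holds in the Euclidean plane, with six colors, fixed bounds from $\{0,\frac16,\frac15,1\}$, and $n\le6k$.*

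**Theorem 4.** *Group fair $k$-means in the Euclidean plane has no polynomial-time*

1. *$k^{1-\varepsilon}$-approximation for five colors;*
2. *$k^{1/2-\varepsilon}$-approximation for three colors and $\kappa$-narrow bounds, for any constant $\kappa>1$.*

*Both statements also hold if centers may be placed anywhere in the plane.*

The next theorem shows that the exponent in Theorems 3 and 4(1) is optimal. It is a direct adaptation of the methods of [11, 24] to diverse centers.

**Theorem 5.** *For constant $m$ and arbitrary bounds, doubly constrained fair $k$-center, $k$-median and $k$-means have polynomial-time approximations with ratios $O(k)$, $O(\log k)$ and $O(k\log k)$, respectively. The last two ratios hold in expectation.*

For narrow bounds, $k$-center becomes much easier.

**Theorem 6.** *For constant $m$ and $\kappa$-narrow bounds, doubly constrained fair $k$-center has a polynomial-time $O(\kappa\log^6n)$-approximation.*

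Setting $L_h=0$ and $U_h=k$ gives both upper bounds for the group fair problems.

### 1.3 Related work

Constant factors with additive violation are given in [1, 7, 8] for group fairness and in [12, 16] for the doubly constrained problems. Without violation, $k$-center has constant-factor approximations for exact preservation of ratios [8] and for pairwise fairness with an integer ratio [4]. Bandyapadhyay, Fomin and Simonov [6] obtain constant factors for $k$-median and $k$-means in time exponential in $k$. For pairwise fairness, Vakilian [24] recently obtained $O(\log k)$ for $k$-median and $O(k\log k)$ for $k$-means. We know of no earlier polylogarithmic approximation for group fair $k$-center with general narrow bounds.

On the hardness side, factors below 3 are ruled out for fair assignment to given centers [8] and for $k$-center with diverse centers [23]. Cheng, Mo, Song and Ding [9] rule out factors below 3 for fair $k$-means with groups that may overlap. Bandyapadhyay et al. [5] prove $n^{1-\varepsilon}$-hardness for pairwise fair $k$-median with an unbounded number of overlapping groups. Our instances use at most six disjoint groups, a setting in which $k$-median has a logarithmic approximation.

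Reductions that place points along a planar drawing are classical in geometric clustering, see Feder and Greene [15]. Dynamic programming on the decomposition trees of Räcke [21] is also an established method, used for instance for source location [2].

| Problem | Bounds | Ratio with violation | Ratio without violation | Ruled out without violation |
|---|---|---|---|---|
| GF+DS $k$-center | arbitrary | 4 [16] | $O(k)$ | $k^{1-\varepsilon}$ |
| GF+DS $k$-center | $\kappa$-narrow | 4 [16] | $O(\kappa\log^6n)$ | |
| GF+DS $k$-median | arbitrary | 10.081 [16] | $O(\log k)$ | |
| GF+DS $k$-means | arbitrary | 325.06 [16] | $O(k\log k)$ | $k^{1-\varepsilon}$ |
| GF $k$-means | arbitrary | $O(1)$ [7, 8] | $O(k\log k)$ | $k^{1-\varepsilon}$ |
| GF $k$-means | $\kappa$-narrow | $O(1)$ [7, 8] | $O(k\log k)$ | $k^{1/2-\varepsilon}$ |

*Table 1. Polynomial-time approximability for a constant number of colors. The last two columns are proved here.*

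## 2 A $k^{1-\varepsilon}$ lower bound for fair $k$-center and $k$-means

One construction yields both Theorem 3 and Theorem 4(1). It has three steps.

1. Draw a planar exact cover instance and place colored points along the drawing.
2. Show that cheap clusterings of a certain *regular* form correspond to exact covers.
3. Choose fairness bounds that force this form.

The proofs for this section are in Appendix A.

### 2.1 Planar drawings

Let $G$ be a simple planar graph of maximum degree at most three. In polynomial time, $G$ can be drawn with its vertices at grid points and its edges as internally disjoint grid paths [22]. We scale the grid to $100\mathbb Z^2$. Let $\nu$ be an integer, polynomial in the size of $G$, that bounds the number of vertices, the number of edges, and the total length and diameter of the drawing. We may assume that $\nu$ exceeds any given constant.

On each edge, we choose the midpoint of one grid segment and call it the *seam* of the edge. The seams cut the drawing into closed pieces, one for each vertex $v$. We call this piece the *zone* of $v$, and the location of $v$ its *root*.

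**Lemma 7.** *Let $p$ and $p'$ lie in the zones of distinct vertices $u$ and $v$, with $\|p-p'\|\le10$. Then $uv$ is an edge, and its seam lies on the line segment $pp'$.*

### 2.2 The instance

In planar exact cover by 3-sets, we are given $3q$ elements and a family of 3-element sets whose incidence graph $G$ is planar. The question is whether $q$ of the sets cover all elements. This is NP-complete even if every element lies in at most three sets [13]. By treating components separately, we may assume that $G$ is connected.

Let $s\ge\nu$ and $N\ge5$ be integers, and put $\delta=1/s$. The *sites* are the points of the drawing that lie in $\delta\mathbb Z^2$. A site in the zone of an element is an *element site*, and a site in the zone of a set is a *set site*. A seam is counted only with its set. Let $k$ be the number of sites and $k_B$ the number of set sites. Then $s\le k\le2\nu s$.

The colors are $R,A,B_1,B_2,B_3$. A point is *special* if its color is not $R$. It is a *$B$-point* if its color is some $B_i$. We place the points as follows.

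- Each element site gets $N-3$ points of color $R$ and three of color $A$.
- Each set site gets $N-2$ points of color $R$ and one of each color $B_i$.
- At the roots of $2q$ elements, we add one $A$-point.
- At the roots of the other $q$ elements, we remove two $A$-points and add one $R$-point. We call these elements *depleted*.

One $R$-point at each site is designated as its *anchor*. The instance has three properties:

$$
\begin{gathered}
n=Nk+k_B+q,\qquad\text{there are exactly }3k\text{ special points},\\
\text{each element zone has }1\ (\mathrm{mod}\ 3)\text{ points of color }A.
\end{gathered}\tag{1}
$$

### 2.3 Exact covers and regular clusterings

We call a cluster *regular* if it has exactly three special points, at least $N$ points in total, and at least $N+1$ points whenever it contains a $B$-point.

**Lemma 8 (Soundness).** *If $P$ can be partitioned into $k$ regular clusters of diameter at most $10$, then an exact cover exists.*

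**Lemma 9 (Completeness).** *If an exact cover exists, then the points can be assigned to the sites so that:*

1. *every anchor stays at its site;*
2. *each site receives either $N-3$ points of color $R$ and three of color $A$, or $N-2$ points of color $R$ and three special points of distinct colors;*
3. *the $k$-center cost is $O(\nu^3/s)$ and the $k$-means cost is $O(\nu^9/s)$.*

### 2.4 Enforcing regular clusters

For Theorem 3, we take $N=5$ and give the anchors a sixth color $D$. We require exactly $k$ centers, all of color $D$, and set

$$\ell_D=\tfrac16,\qquad \ell_R=\tfrac15,\qquad u_{B_1}=u_{B_2}=u_{B_3}=\tfrac16. \tag{2}$$

For Theorem 4(1), we keep the five colors, take $N=100s^2$, and set

$$\ell_R=1-\tfrac3N,\qquad u_{B_1}=u_{B_2}=u_{B_3}=\tfrac1{N+1}. \tag{3}$$

In both cases, all other lower bounds are 0 and all other upper bounds are 1.

Under (2), every feasible solution turns out to be regular. Under (3), the number of clusters is not prescribed, and the following lemma takes the place of the DS constraint.

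**Lemma 10 (Rigidity).** *Consider $k$ sites in the plane, each carrying at least $N/2$ input points. Suppose that the distance between any site and any input point is either $0$ or at least $\delta$. Consider a clustering with at most $k$ centers, placed anywhere, and $k$-means cost $W<N\delta^2/18$.*

*Then every site has exactly one center within distance $\delta/3$. After moving each center to its site, the cost is at most $9W/4$, and at most $9W/(4\delta^2)$ points are not located at their center.*

Taking $s$ to be a large power of $\nu$ now gives Theorems 3 and 4(1).

## 3 A lower bound for $k$-means with three colors and narrow bounds

Under narrow bounds, every cluster contains every color, so a single point can be passed along any edge. We therefore move many points at once. A frequent color can be relayed in large amounts, whereas a rare color cannot. The proofs for this section are in Appendix B.

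### 3.1 The instance

We reduce from vertex cover in planar graphs of maximum degree three, which is NP-complete [17]. Let $G=(V,E)$ with $E\ne\emptyset$ be drawn as in Section 2.1, and let $q\le|V|$ be the budget. Fix an integer $g\ge3$ with $(g+1)/(g-1)\le\kappa$. For an integer $s\ge\max\{\nu,4g\}$, put

$$K=s^2,\qquad M=s^4,\qquad N=s^{15}.$$

The *sites* are the following points of the drawing:

- those in $s^{-4}\mathbb Z^2$ that have distance at least $1/s$ from every seam;
- those in $s^{-5}\mathbb Z^2$ whose distance from some seam lies in $[1/s,2/s]$.

Thus each seam lies in a gap of length $2/s$. On either side of the gap is a *dock* of $M+1$ closely spaced sites. Let $k$ be the number of sites. Then $2M|E|\le k=O(\nu s^4)$.

Each site gets $N$ points: $g$ of color $A$, $g-1$ of color $B$, and the rest of color $R$. At $q$ arbitrary roots, we replace one $A$-point by an $R$-point. At each seam, we place $M$ points of color $B$. The bounds are

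$$\ell_A=\ell_B=\frac{g-1}{N+K},\quad u_A=\frac gN,\quad u_B=\frac g{N+K},\quad \ell_R=1-\frac1g,\quad u_R=1. \tag{4}$$

They are $\kappa$-narrow because $gK\le N$.

### 3.2 Vertex covers and cheap clusterings

To absorb one point from a seam, a cluster must grow by $K$ points. These can come cheaply only from the same zone, where some cluster must then shrink below size $N$. The number of $A$-points allows only $q$ such clusters.

**Lemma 11 (Completeness).** *If $G$ has a vertex cover of size at most $q$, then some solution satisfies GF and has $k$-means cost $O(\nu^3s^2)$.*

**Lemma 12 (Soundness).** *Suppose that a solution with at most $k$ centers, placed anywhere, satisfies GF and has $k$-means cost at most $M^2/(10|P_B|)$. Then $G$ has a vertex cover of size at most $q$.*

The ratio between these two costs is $\Omega(s^2/\nu^4)$, which gives Theorem 4(2).

## 4 Algorithms with center diversity and group fairness constraints

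Both algorithms first choose the color counts of all clusters and then assign the points by a flow computation. The proofs for this section are in Appendix C. For values $z_v$ indexed by a ground set, we write $z(S)=\sum_{v\in S}z_v$.

**Lemma 13.** *Let $\mathcal L$ be a laminar family on a set $V$ of size $\mathrm{poly}(n)$, containing $V$ and all singletons. Let $\Omega=\{0,\dots,n\}^{c}$ for a constant $c$. Each $v\in V$ has a given set of options $O_v\subseteq\Omega$, and each $S\in\mathcal L$ has a given function $f_S\colon\Omega\to[0,\infty]$. In polynomial time, one can choose $z_v\in O_v$ with $z(V)\in\Omega$ so as to minimize the sum, or the maximum, of the values $f_S(z(S))$.*

### 4.1 Arbitrary bounds

Compute a set $F$ of at most $k$ centers that is a constant-factor approximation for the unconstrained problem [18, 19]. Let $\sigma(j)$ be a center of $F$ nearest to $j$. We build a tree $T$ as follows.

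For $k$-median put $p=1$, and for $k$-means put $p=2$. As in [24], let $d'$ be the shortest-path metric on $F$ for the edge lengths $d(\cdot,\cdot)^p$. Sample a tree metric that dominates $d'$ and has expected stretch $O(\log k)$ [14]. Multiply its lengths by $k^{p-1}$. Then attach each $j\in P$ as a new leaf to $\sigma(j)$ by an edge of length $d(j,\sigma(j))^p$.

For $k$-center, take a minimum spanning tree of $F$ and attach each $j$ to $\sigma(j)$ by an edge of length $d(j,\sigma(j))$.

Applying Lemma 13 to $T$ gives Theorem 5.

### 4.2 A polylogarithmic approximation for $k$-center with narrow bounds

We use two known results. Here $\partial S$ denotes the set of edges leaving $S$.

**Sparse covers [3].** For an $n$-point metric and a radius $\rho$, one can compute in polynomial time a family of subsets with three properties. Every ball of radius $\rho$ lies in some member. Every member has diameter $O(\rho\log n)$. Every point lies in $O(\log n)$ members.

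**Decomposition trees [20].** For an undirected graph on a vertex set $V$, one can compute in polynomial time a laminar family $\mathcal L$, containing $V$ and all singletons, with the following property. If $z\in\mathbb R^V$ satisfies $|z(S)|\le|\partial S|$ for all $S\in\mathcal L$, then

$$|z(S)|\le\gamma|\partial S|\quad\text{for all }S\subseteq V,\qquad \gamma=O(\log^2|V|\log\log|V|).$$

This is the single-commodity case of the theorem that demands routable in the decomposition tree are routable in the graph with congestion $\gamma$. We apply it to each connected component.

For each pairwise distance $r$, including 0, we run the steps below. We discard $r$ if a step fails, and return the best solution found.

1. **Spread the colors.** Find $x_{ij}\ge0$ for $i,j\in P$ such that $\sum_ix_{ij}=1$ for all $j$, $x_{ij}=0$ if $d(i,j)>2r$, and
$$\ell_h\le w_h(i):=\sum_{j\in P_h}x_{ij}\le u_h\qquad\text{for all }i\text{ and }h.$$

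2. **Build a network.** Compute a sparse cover for the radius $3r$, and call its members *hubs*. Let $\Gamma$ be the bipartite graph joining each point to the hubs that contain it. Compute the family $\mathcal L$ for $\Gamma$.

3. **Choose the color counts.** Give each hub $Q$ a possibly empty list of nonzero fair vectors, with sum $b(Q)$. Set $b=0$ on points and $w=0$ on hubs. The total number of listed vectors must lie between $\sum_hL_h$ and $k$, and we require
$$|b_h(S)-w_h(S)|\le u_h|\partial S|\qquad\text{for all }S\in\mathcal L\text{ and all }h. \tag{5}$$

4. **Assign the points.** Give each hub $Q$ exactly $b_h(Q)$ points of color $h$, minimizing the largest distance between a point and its hub. Split the points of each hub into clusters according to its list.

5. **Choose the centers.** Pick one center inside each cluster so that DS holds.

**Lemma 14.** *If $r$ is the optimal radius, then Steps 1 and 3 have solutions.*

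**Lemma 15.** *If Steps 1 and 3 succeed, then Step 4 assigns every point to a hub at distance $O(\kappa r\log^6n)$.*

Together, these lemmas give Theorem 6.

## 5 Conclusion

The additive violation in constant-factor algorithms for doubly constrained fair $k$-center and $k$-means is necessary unless P = NP. Without it, the best ratio is nearly linear in $k$, even for six colors in the plane. For $k$-means, group fairness alone has the same effect.

Several cases are not settled here. Theorem 3 needs a lower bound on the number of nonempty clusters, so it does not apply to $k$-center under GF alone. Theorem 4 uses rare colors and bounds that depend on the instance. We also do not determine whether the logarithmic and polylogarithmic ratios in Theorems 5 and 6 can be made constant.

## A Omitted proofs from Section 2

**Proof of Lemma 7.** Disjoint grid segments have distance at least 100. Suppose that $p$ and $p'$ lie on no common segment. Then their segments meet in a grid point within distance 10 of both. Seams have distance at least 50 from all grid points, so $p$ and $p'$ lie only in the zone of this grid point. This contradicts $u\ne v$. Hence they lie on a common segment, along which the zone can change only at a seam. ∎

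**Proof of Lemma 8.** Every cluster has at least $N$ points, and those with a $B$-point have at least $N+1$. By (1), at most $k_B+q$ clusters therefore contain a $B$-point. These clusters hold all $3k_B$ $B$-points. Since each has three special points, together they hold at most $3q$ points of color $A$.

The graph $G$ is bipartite. By Lemma 7, the $A$-points of any cluster come from one element zone, and its $B$-points come from one set zone. If both kinds occur, the element lies in the set.

A cluster without $B$-points takes exactly three $A$-points from one zone. By (1), each of the $3q$ elements thus has an $A$-point in a cluster with a $B$-point. By the bound above, each element $x$ has exactly one such point $a_x$.

Fix a set $S$ and consider the clusters that contain $B$-points from its zone. Their total number of special points is divisible by three, and so is their total number of $B$-points. Their $A$-points are among the three points $a_x$ with $x\in S$. Hence they contain all three of these points or none. The sets for which they contain all three form an exact cover. ∎

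**Proof of Lemma 9.** We first specify what each site should receive and then move the points.

*Targets.* Pair the $q$ depleted elements with the $q$ sets of the exact cover. For each pair, take a simple path in $G$ from the element to the set. Whenever a path traverses an edge from $u$ to $v$, move the border between their zones by one site, so that $u$ loses a site and $v$ gains one.

In total, each depleted element loses one site, each set of the cover gains one, and all other zones keep their number of sites. Each border moves by at most $q$ sites.

With respect to the new zones, the targets are as follows.

- An element site should receive $N-3$ points of color $R$ and three $A$-points of its element.
- A set site should receive $N-2$ points of color $R$ and one $B_i$-point of its set for each $i$.
- For each set $\{x_1,x_2,x_3\}$ of the cover and each $i$, there is one exception. The site of this set next to its border with $x_i$ receives an $A$-point of $x_i$ in place of its $B_i$-point.

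These targets satisfy item 2.

Divide the non-anchor points into *classes*: the $A$-points of one element, the $B_i$-points of one set for one $i$, and all non-anchor $R$-points. In every class, supply equals demand:

- An element with $n_x$ original sites has $3n_x+1$ points of color $A$, or $3(n_x-1)+1$ if it is depleted. This is its demand.
- A set of the cover gains one site and omits each $B_i$ once. Other sets keep their number of sites.
- There are now $k_B+q$ set sites. So the demand for color $R$, including anchors, is $(N-3)k+k_B+q$. This is the supply.

*Moves.* The *core* of a special class consists of the sites of its original zone at distance more than $q\delta$ from all seams. The core of the $R$-class consists of all sites. Each core is connected by steps of length $\delta$. Each core site holds at least one point of the class, both initially and in the target. Every site that holds or demands a point of the class is within distance $(2q+1)\delta$ of the core.

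Suppose that a class has a surplus at one site and a deficit at another. Join them by a sequence of distinct sites whose inner members lie in the core, with consecutive distances at most $(2q+1)\delta$. Let every site in the sequence except the last pass one point of the class to its successor, simultaneously.

This *shift* moves at most $k$ points, each by $O(\nu/s)$. It changes the counts only at the two ends, and brings both closer to their targets. Hence every core site remains occupied, and we can repeat until all targets are met.

Initial and target counts differ only at roots and at sites within distance $q\delta$ of a seam. At each such site they differ by $O(1)$ points. So $O(\nu^2)$ shifts suffice. In total, $O(\nu^2k)=O(\nu^3s)$ points move, each by $O(\nu^3/s)$. This proves item 3. Anchors never move. ∎

**Proof of Lemma 10.** A site with no center within distance $\delta/3$ would contribute at least $(N/2)(\delta/3)^2>W$ to the cost. The $k$ balls of radius $\delta/3$ around the sites are disjoint, so each contains exactly one center.

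A point at distance $t\ge\delta$ from the site of its center had distance at least $2t/3$ from that center. All other points have cost zero after the move. So the new cost is at most $9W/4$. Each point not located at its center contributes at least $\delta^2$ to it. ∎

**Proof of Theorem 3.** Use the instance with the bounds (2). The recolored anchors still count as non-special points.

The instance is always feasible. It can be split into $k_B$ clusters with colors $DRRB_1B_2B_3$, $q$ clusters $DRRAAA$, and $k-k_B-q$ clusters $DRAAA$. All of these are fair.

If an exact cover exists, take the assignment of Lemma 9 with the anchors as centers. Each cluster is $DRAAA$, or $DRR$ with three distinct special colors. So GF and DS hold, and both objectives are $O(\nu^9/s)$.

Conversely, consider any solution satisfying GF and DS. It has $k$ nonempty clusters, and each contains a $D$-point because $\ell_D>0$. There are only $k$ such points, so each cluster has exactly one. Its size $t$ is therefore at most 6.

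The number of special points in a cluster is at most $t-1-\lceil t/5\rceil$. This equals 3 for $t\in\{5,6\}$ and is smaller for $t\le4$. There are $3k$ special points, so every cluster has exactly three of them and has size at least 5. A cluster with a $B$-point has size 6, since $u_{B_i}=1/6$. Thus all clusters are regular. If either objective is at most 1, their diameters are at most 2, and Lemma 8 gives an exact cover.

Finally, take $s=\nu^{\lceil11/\varepsilon\rceil}$. The instance has polynomial size, $n\le6k$, and

$$k^{1-\varepsilon}\le 2\nu s\cdot s^{-\varepsilon}\le 2s/\nu^{10}.$$

If an exact cover exists, a $k^{1-\varepsilon}$-approximation returns cost $O(1/\nu)\le1$. Otherwise every solution has cost greater than 1. ∎

**Proof of Theorem 4(1).** Use the bounds (3) and the same value of $s$. A cluster of size $N$ with three $A$-points and no $B$-point is fair. So is a cluster of size $N+1$ with three special points and at most one point of each color $B_i$. Hence the instance is feasible as in the previous proof. If an exact cover exists, Lemma 9 gives a fair solution of cost $O(\nu^9/s)$.

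Conversely, consider a fair solution of cost at most 1. Since $N\delta^2=100$, Lemma 10 applies. There are exactly $k$ clusters, each of size

$$t\le N+1+9s^2/4<4N/3.$$

By the bound $\ell_R$, a cluster has at most $3t/N<4$ special points. There are $3k$ in total, so each cluster has exactly three, which forces $t\ge N$. A cluster with a $B$-point has $t\ge N+1$ by the bound $u_{B_i}$. So all clusters are regular and have diameter at most 2, and Lemma 8 gives an exact cover. The gap calculation is the same as above. ∎

## B Omitted proofs from Section 3

**Proof of Lemma 11.** Extend the vertex cover to a set $X$ of size exactly $q$. We move points in three stages. Since $N$ is large, we can move each point at most once and leave an unmoved $R$-point at each site as its center.

1. At most $q$ times, exchange an $A$-point and an $R$-point between two roots, so that the sites with $g-1$ points of color $A$ are exactly the roots of $X$. This costs at most $2q\nu^2$.

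2. For each edge, choose an endpoint in $X$ and $M$ sites in the dock of this endpoint at this edge. Move one $B$-point from the seam to each chosen site. This costs at most $|E|M(2/s)^2\le4\nu s^2$.

3. Supply each chosen site with $K-1$ additional $R$-points from the root of its zone. On the path from the root to the dock, each site passes to its successor as many of its own $R$-points as are needed farther out. At most $KM$ points cross each step. The steps have length at most $s^{-4}$ and total length at most $\nu$. This costs at most $KMs^{-4}\nu=\nu s^2$.

The resulting clusters have three types.

| Site | Size | $A$-points | $B$-points |
|---|---|---|---|
| chosen dock site | $N+K$ | $g$ | $g$ |
| root of a vertex in $X$ | between $N-3KM$ and $N$ | $g-1$ | $g-1$ |
| any other site | $N$ | $g$ | $g-1$ |

The lower bounds for $A$ and $B$ in (4) are immediate. The upper bounds follow from

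$$\frac{g-1}{N-3KM}\le\frac g{N+K},$$

which holds because $N\ge4gKM$. The share of $R$ is at least $1-4g/N\ge1-1/g$. ∎

**Proof of Lemma 12.** Since $|P_B|\ge M$, the cost is at most $s^4/10<Ns^{-10}/18$. Apply Lemma 10 with $\delta=s^{-5}$ and move the centers to the sites. The new cost $W'$ satisfies

$$W'<\frac{M^2}{4|P_B|}\le\frac M4. \tag{6}$$

Every cluster has size at most $N+s^{14}/4<(1+1/g)N$. By (4), it has at most $g$ points of color $A$ and at most $g$ of color $B$.

Call a cluster *small* if its size is less than $N$, and *large* if its size is at least $N+K$. A small cluster has at most $g-1$ points of color $A$. Since $|P_A|=gk-q$, at most $q$ clusters are small. A cluster that is not large has at most $g-1$ points of color $B$.

We show that the vertices whose zones contain the center of a small cluster form a vertex cover. Let $uv$ be an edge with seam $z$. Define the 1-Lipschitz function

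$$f(y)=\max\{0,\,1-\|y-z\|\}.$$

Let $\Phi$ be the sum of $f$ over all sites. Let $\Lambda$ be the number of large clusters centered within distance 1 of $z$. Then

$$\sum_{j\in P_B}f(j)=(g-1)\Phi+M,\qquad\sum_{j\in P_B}f(\varphi(j))\le(g-1)\Phi+\Lambda.$$

The Cauchy–Schwarz inequality and (6) give

$$M-\Lambda\le\sum_{j\in P_B}\|j-\varphi(j)\|\le\sqrt{|P_B|\,W'}\le M/2.$$

All sites within distance 1 of $z$ lie in the zones of $u$ and $v$. So one of these zones, say that of $u$, has at least $M/4$ large clusters.

Suppose that this zone has no small cluster. Each of its sites carries exactly $N$ input points, so its clusters contain at least $KM/4$ points from seams or other zones. By Lemma 7 and the gaps around the seams, each of these points is at distance at least $1/s$ from its center. Hence $W'\ge KM/(4s^2)=M/4$, contradicting (6). ∎

**Proof of Theorem 4(2).** The instance is always feasible, because the single cluster $P$ is fair. This follows from $2gK\le N$ together with

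$$N\le \frac nk\le N+K,\qquad g-1\le \frac{|P_A|}k\le g,\qquad g-1\le \frac{|P_B|}k\le g-\frac12.$$

Since $|P_B|=O(\nu s^4)$, Lemmas 11 and 12 give a gap of $\Omega(s^2/\nu^4)$. Take $s=\nu^{\lceil2/\varepsilon\rceil}$, where we may assume $\varepsilon<1/2$. Then

$$k^{1/2-\varepsilon}=O(\nu^{1/2}s^{2-4\varepsilon})=O(s^2/\nu^7),$$

which is smaller than the gap for large $\nu$. ∎

## C Omitted proofs from Section 4

**Proof of Lemma 13.** For each $S\in\mathcal L$ and $z\in\Omega$, store the best value of the terms belonging to subsets of $S$, subject to $z(S)=z$. For a singleton, this is read off from its options. For any other set, combine the tables of its children one at a time by trying all pairs of vectors, and then include $f_S$. Options are nonnegative, so partial sums outside $\Omega$ can be discarded. This takes $O(|\mathcal L||\Omega|^2)$ operations. ∎

**Proof of Theorem 5.** Let $\varphi^*$ be an optimal assignment, with cost $\mathrm{OPT}$. Put $\rho_j=d(j,\sigma(j))+d(j,\varphi^*(j))$. For $i=\varphi^*(j)$, the choice of $\sigma$ and the triangle inequality give

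$$d(j,\sigma(j))\le\rho_j,\qquad d(i,\sigma(i))\le d(i,\sigma(j))\le\rho_j,\qquad d(\sigma(j),\sigma(i))\le2\rho_j. \tag{7}$$

The unconstrained optimum is at most $\mathrm{OPT}$. So $\sum_j\rho_j^p=O(\mathrm{OPT})$ for $k$-median and $k$-means, and $\max_j\rho_j=O(\mathrm{OPT})$ for $k$-center.

Root $T$ at a vertex that is not one of the attached leaves. For an edge $e$, let $S_e\subseteq P$ be the set of attached leaves below it. Let $a(S)$ be the vector of color counts of $S\subseteq P$.

We apply Lemma 13 with $c=2m$. A point $i$ either takes the zero option, or becomes a center and takes a nonzero fair vector $b(i)$ together with the unit vector of its own color. At the set $P$, we give infinite cost unless $b(P)=a(P)$, the center counts satisfy DS, and their sum is at most $k$.

*$k$-median and $k$-means.* Charge $\mathrm{length}(e)\cdot\|b(S_e)-a(S_e)\|_1$ for each edge $e$. The total charge is the least cost in $T$ of an assignment with color counts $b$. Indeed, the imbalance of each color must cross $e$, and matching points to demands from the bottom up sends nothing else across. So we obtain a feasible solution of minimum cost in $T$.

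A simple path in $F$ has fewer than $k$ edges, so $d'\le d^p\le k^{p-1}d'$ on $F$. It follows that $d(j,i)^p\le3^{p-1}d_T(j,i)$ for all $i,j\in P$. By (7),

$$\mathbb E\,d_T(j,\varphi^*(j))=O(k^{p-1}\log k)\,\rho_j^p.$$

The expected cost of our solution is therefore $O(k^{p-1}\log k)\,\mathrm{OPT}$.

*$k$-center.* Minimize the largest length of an edge $e$ with $b(S_e)\ne a(S_e)$. In a minimum spanning tree, no edge on the path between two vertices is longer than their distance. By (7), the assignment $\varphi^*$ thus crosses only edges of length at most $2\max_j\rho_j$. So the minimum is $O(\mathrm{OPT})$.

Delete all edges with $b(S_e)=a(S_e)$. In each remaining component, the supply of every color equals its demand, so we can assign the points within their components. Each resulting tree path has at most $k+1$ edges, which gives radius $O(k)\,\mathrm{OPT}$. ∎

**Proof of Lemma 14.** For Step 1, put $x_{ij}=1/|C|$ if $i$ and $j$ lie in the same optimal cluster $C$, and $x_{ij}=0$ otherwise. Optimal clusters have diameter at most $2r$. Moreover, $w_h(i)$ is the share of color $h$ in the cluster of $i$. So the linear program is feasible.

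Now let $x$ be any solution of Step 1. For each optimal cluster, choose a hub containing the ball of radius $3r$ around its center. Put the color vector of the cluster on the list of this hub. The number of listed vectors lies between $\sum_hL_h$ and $k$.

Let $Q(j)$ be the hub chosen for the cluster of $j$. If $x_{ij}>0$, then $i$ is within distance $3r$ of the center of $j$, so $i\in Q(j)$. For a fixed color $h$, send $x_{ij}$ units from $i$ to $Q(j)$, for all $i\in P$ and $j\in P_h$. This is a flow in $\Gamma$ with supplies $w_h$ and demands $b_h$. An edge at a point $i$ carries at most $w_h(i)\le u_h$ units. Hence (5) holds for every vertex set $S$. ∎

**Proof of Lemma 15.** Let $\Delta=O(\log n)$ bound the number of hubs containing a point, and let $\theta=O(r\log n)$ bound their diameters. The graph $\Gamma$ has $O(n\log n)$ vertices, so $\gamma=O(\log^3n)$. Put $\lambda=\kappa\gamma\Delta\ge1$.

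Fix a color $h$. Applying (5) to the whole vertex set shows that the total demand for this color is $|P_h|$. Applying the property of $\mathcal L$ to $(b_h-w_h)/u_h$ gives

$$b_h(S)-w_h(S)\le\gamma u_h|\partial S|\qquad\text{for every vertex set }S. \tag{8}$$

We verify Hall's condition for an arbitrary set $Z$ of hubs. Let $S_t$ be the set of vertices of $\Gamma$ within $2t$ edges of $Z$. Let $Y_t$ be the set of points exactly $2t+1$ edges from $Z$. Every edge leaving $S_t$ ends in $Y_t$, and $w_h\ge\ell_h$ at every point. Therefore

$$|\partial S_t|\le\Delta|Y_t|\le\Delta\,w_h(Y_t)/\ell_h.$$

Define the deficit $e_t=b_h(Z)-w_h(S_t)$. Since $Z\subseteq S_t$ and $b_h\ge0$, inequality (8) gives $e_t\le\lambda w_h(Y_t)$. Hence

$$e_{t+1}=e_t-w_h(Y_t)\le(1-1/\lambda)\,e_t.$$

As $e_0\le n$, we have $e_\tau<1$ for $\tau=\lceil\lambda\ln n\rceil+1$.

Every point of $S_\tau$ is within distance $\tau\theta$ of a hub in $Z$. The mass $w_h(S_\tau)$ comes from points of color $h$ within distance $2r$ of these points, and each contributes at most one unit. So more than $b_h(Z)-1$ points of color $h$ lie within distance $\tau\theta+2r$ of a hub in $Z$. By integrality, at least $b_h(Z)$ do.

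Hall's theorem now gives an assignment with all distances at most $\tau\theta+2r=O(\kappa r\log^6n)$. ∎

**Proof of Theorem 6.** Step 1 is a linear program, and Step 4 is a bottleneck matching problem. For Step 3, compute by induction on $t\le k$ all pairs $(b,t)$ such that $b\in\{0,\dots,n\}^m$ is a sum of $t$ nonzero fair vectors. These pairs are the options of each hub, while points have only the zero option. Lemma 13 enforces (5) and the bounds on the number of vectors through infinite costs. So the running time is polynomial for constant $m$.

All clusters formed in Step 4 are nonempty and fair. Since every $\ell_h$ is positive, each cluster contains every color. The number $k'$ of clusters satisfies

$$\sum_hL_h\le k'\le k\le\sum_hU_h.$$

Hence there are integers $k_h\in[L_h,U_h]$ with sum $k'$. Choosing a center of color $h$ inside $k_h$ of the clusters, one center per cluster, completes Step 5.

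When $r$ is the optimal radius, Lemma 14 shows that the algorithm succeeds. By Lemma 15 and the bound on the hub diameters, every cluster then has diameter $O(\kappa r\log^6n)$. ∎

## D Notation

| Symbol | Meaning |
|---|---|
| $\ell_h,u_h$ | bounds on the share of color $h$ in a cluster |
| $L_h,U_h$ | bounds on the number of centers of color $h$ |
| $\kappa$ | upper bound on all ratios $u_h/\ell_h$ |
| $\nu$ | size bound for the planar drawing |
| $s$ | resolution parameter of the reductions |
| $N$ | basic number of points at a site |
| $w_h(i)$ | amount of color $h$ spread to point $i$ |
| $b$ | chosen color counts |
| $\partial S$ | edges leaving the vertex set $S$ |
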